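\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\U{\mathcal{U}}\def\C{\mathcal{C}}\def\V{\mathcal{V}}
\def\Q{\mathbb{Q}}\def\p{\mathbf{p}}\def\e{\epsilon}
\numberwithin{equation}{section}

\begin{document}
\title{Fox's trapezoidal conjecture for hexagonal diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Fox's trapezoidal conjecture and its Hirasawa--Murasugi refinement for a class of alternating links assembled from tangles with six ends. The class contains all closed alternating braids with three rows, with any number of strands and any exponents. We also prove unimodality for every alternating link whose basic polyhedra have at most ten crossings.
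\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given a non-split alternating link, let $a_0,\dots,a_d$ be the absolute values of the coefficients of its Alexander polynomial. Fox~\cite{Fox} conjectured in 1962 that this sequence is \emph{trapezoidal}:
\begin{equation}\label{eq:fox}
a_0<\dots<a_{i_0}=\dots=a_{d-i_0}>\dots>a_d
\end{equation}
for some $i_0$. Hirasawa and Murasugi~\cite{HM} added the prediction that the plateau is bounded by the signature:
\begin{equation}\label{eq:HM}
d-2i_0\leq|\sigma|.
\end{equation}
Fox's conjecture has been proved for several families, such as:
\begin{itemize}
\item two-bridge links~\cite{Hartley} and alternating arborescent links~\cite{Murasugi},
\item special alternating links~\cite{HMV,KMP,GY},
\item their diagrammatic Murasugi sums, provided that every sum has length at most two~\cite{AJK,MSV,CFHKT},
\item weaving links~\cite{DRSS} and closed alternating $3$-braids~\cite{AC,St}.
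\end{itemize}
Here a Murasugi sum has \emph{length} $\ell$ if the crossings of each summand form $\ell$ runs along the common Seifert circle. For $\ell\leq2$, the polynomial of the sum is a sum of products of smaller Alexander polynomials. The arguments of~\cite{AJK,MSV,CFHKT} rest on this formula and stop at $\ell=3$.

We do not prove the conjecture in general, nor for all sums of length three. We prove it for a class of diagrams in which the number of such sums is unbounded. The main tool is a cone of invariants of tangles with six ends that is closed under gluing. Some of its generators do not come from tangles, and when two of them are glued, the result is decomposed by comparing the lengths of twist regions.

The results are stated in Section~\ref{sect:main}. Section~\ref{sect:states} reduces \eqref{eq:fox} and~\eqref{eq:HM} to a positivity property of a state sum. Sections~\ref{sect:four} and~\ref{sect:six} establish this property for gluings along four and six ends. The applications to braids and basic polyhedra are in Section~\ref{sect:applications}, and Section~\ref{sect:conj} contains a conjecture.

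\section{Main results}\label{sect:main}

All diagrams are connected, oriented and alternating, and their faces are colored black and white in the checkerboard fashion. At a crossing, the corner between the two outgoing arcs is the \emph{top} and the opposite corner is the \emph{bottom}. The other two corners are the \emph{left} and the \emph{right}.

Assign a \emph{length} $p\geq0$ to each crossing of a diagram $D$, and write $\p$ for the list of lengths. Put
\[[p]=\frac{x^p-y^p}{x-y}.\]
The left and right corners of a crossing of length $p$ have weight $[p]$. The top and bottom have weights $x^p,y^p$ if they are black, and $y^p,x^p$ if they are white. Omit two adjacent faces. A \emph{state} is a choice of one corner at each crossing that occupies every remaining face exactly once. Let $K_{D,\p}(x,y)$ be the sum over all states of the product of the chosen weights. It does not depend on the omitted faces, see Lemma~\ref{lem:root}. We write $K_D$ when all lengths are $1$.

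For an alternating diagram there is no cancellation in Kauffman's state sum~\cite{Kauffman}, which therefore gives
\begin{equation}\label{eq:kauffman}
K_D(u,u^{-1})=\sum_{k=0}^d a_ku^{d-2k}.
\end{equation}
The polynomial $K_D(x,y)$ is usually not homogeneous.

Let $\U\subset\Q[x,y]$ be the set of nonnegative linear combinations of the polynomials $(xy)^j[n]$. A polynomial lies in $\U$ if and only if each homogeneous component has nonnegative, symmetric and unimodal coefficients. The set $\U$ is closed under multiplication, since
\begin{equation}\label{eq:CG}
[m][n]=\sum_{0\leq j<\min(m,n)}(xy)^j[m+n-1-2j].
\end{equation}

\begin{definition}
A diagram $D$ is \emph{stable} if $K_{D,\p}\in\U$ for all $\p$. It is \emph{weakly stable} if for all $\p$, the polynomial $K_{D,\p}$ agrees with an element of $\U$ modulo $xy-1$.
\end{definition}

\begin{theorem}\label{thm:stable}
A link with a stable diagram satisfies \eqref{eq:fox} and~\eqref{eq:HM}.
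\end{theorem}

A \emph{tangle} is a connected diagram in a disc. We always take the crossings to alternate, so we only describe the underlying oriented plane graphs. A tangle is \emph{balanced} if its ends point alternately in and out. A \emph{closure} of a balanced tangle is obtained by joining its ends with disjoint arcs outside the disc. The \emph{closure} of an unbalanced tangle with four ends is obtained by joining its ends to one new crossing. A \emph{Conway sum} is a diagram glued from two tangles with four ends. A diagram is \emph{special} if all its tops have the same color.

\begin{theorem}\label{thm:four}
\leavevmode
\begin{enumerate}
\item Every special diagram is stable.
\item If all closures of two tangles with four ends are stable, then so is their Conway sum. The same holds for weak stability.
\end{enumerate}
\end{theorem}

The first part is known~\cite{HMV,GY}, and we include a short proof.

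We now turn to balanced tangles with six ends. The \emph{triangle} is the tangle formed by three crossings around a coherently oriented triangular face. We use three operations.
\begin{itemize}
\item A \emph{product} glues two tangles along three consecutive ends, respecting orientations.
\item A \emph{wrap} takes the three boundary faces of one color, and for each of them crosses the two ends that border it.
\item A \emph{long wrap} is a wrap with a fourth crossing. It is made directly after the first one, between an end of the first crossing and the neighboring end that is not yet involved.
\end{itemize}
Each operation yields a balanced tangle with six ends. The product is the operation that defines $3$-algebraic tangles in~\cite{PT}.

\begin{definition}
A diagram is \emph{hexagonal} if it is a closure of a tangle obtained from triangles by products, wraps and long wraps.
\end{definition}

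\begin{theorem}\label{thm:six}
Every hexagonal diagram is stable. In particular, its link satisfies the Fox and Hirasawa--Murasugi conjectures.
\end{theorem}

\section{Stable diagrams}\label{sect:states}

\subsection{Background on the state sum}
The \emph{Tait graph} $G$ of $D$ has the black faces as vertices and the crossings as edges. States correspond to spanning trees $T$ of $G$, see~\cite{Kauffman,KPW}. Direct $T$ and its dual tree towards the omitted faces; each remaining face is then occupied by the edge that leaves it.

\begin{lemma}\label{lem:root}
The polynomial $K_{D,\p}$ does not depend on the omitted pair of adjacent faces.
\end{lemma}
\begin{proof}
Form the matrix whose rows are crossings, whose columns are faces, and whose entries are the corner weights, with a minus sign at the right corner and at the corner of weight $y^p$. The four signs that surround any arc of $D$ have product $-1$. This is Kasteleyn's condition, so deleting the columns of two adjacent faces leaves a matrix of determinant $\pm K_{D,\p}$.

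Number the faces by their Alexander indices, so that the left, top, bottom and right of a crossing have indices $j+1,j,j,j-1$. Every solution of
\[\phi_{j+1}=\phi_{j-1}-(x-y)\phi_j\]
gives a vector in the kernel. For two solutions, $\phi_j\psi_{j+1}-\phi_{j+1}\psi_j$ is independent of $j$ up to sign. The matrix has two more columns than rows. Hence its maximal minors either all vanish or are proportional to the complementary minors of these two vectors. The sums in question thus agree up to sign, and their coefficients are nonnegative.
\end{proof}

Two crossings of lengths $p$ and $q$ stacked top to bottom act as one crossing of length $p+q$, because $[p]x^q+[q]y^p=[p+q]$. A crossing of length $0$ acts as its oriented smoothing, and the state sum vanishes if this disconnects the diagram. So stability is preserved when crossings are replaced by twists of parallel strands, or are smoothed without disconnecting the diagram.

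Let $\Gamma$ be a connected Eulerian digraph. Direct each spanning tree towards a fixed root. Give an edge weight $x$ if this direction agrees with its own, and weight $y$ otherwise. Let $K_\Gamma$ be the total weight of all spanning trees. By the matrix-tree theorem, it does not depend on the root. Its two extreme coefficients count arborescences and are positive.

\begin{proposition}\label{prop:euler}
We have $K_\Gamma\in\U$.
\end{proposition}
\begin{proof}
We use the cycle expansion of the entropy production of a Markov chain~\cite{Schnakenberg}. Fix an edge $e$ from $v$ to $w$. Add $e$ with weight $x$ to each tree rooted at $v$, and add its reverse with weight $y$ to each tree rooted at $w$. Subtracting, we see that the terms which use $e$ twice cancel, and
\[(x-y)K_\Gamma=\sum_{\gamma\ni e}(x^fy^b-x^by^f)K_{\Gamma/\gamma}.\]
Here $\gamma$ is a cycle of the underlying graph with $f$ edges directed like $e$ and $b$ edges directed against it. Summing over $e$ gives
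\[|E(\Gamma)|\,K_\Gamma=\sum_\gamma(f-b)(xy)^b[f-b]K_{\Gamma/\gamma},\]
where each cycle is now traversed so that $f\geq b$. The graphs $\Gamma/\gamma$ are Eulerian, so induction applies.
\end{proof}

\subsection{Varying one length}
For a homogeneous polynomial $F=\sum_kh_kx^{m-k}y^k$, put $g_k(F)=h_k-h_{k-1}$. Inequalities of the form~\eqref{eq:heavy} below appear for fence posets in~\cite{OR} and are used in~\cite{St}.

\begin{lemma}\label{lem:twist}
Let $Z$ and $A$ be homogeneous of degrees $m-1$ and $m$, and put $B=A+(x-y)Z$. Suppose that $f_p=x^pZ+[p]A$ lies in $\U$ for every $p\geq0$. Then:
\begin{enumerate}
\item $g_k(f_0)\leq g_k(f_1)$ for $2k\leq m$;
\item $(B,A,Z)=\sum_{p\geq0}U_p\cdot(x^p,y^p,[p])$ for some $U_p\in\U$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $A=f_1-xf_0$ and $B=f_1-yf_0$, so $A(x,y)=B(y,x)$. Write $B=\sum_ib_ix^{m-i}y^i$. From $(x-y)f_p=x^pB-y^pA$ we get $g_k(f_p)=b_k-b_{m+p-k}$. Hence
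\begin{equation}\label{eq:heavy}
b_i\geq b_j\quad\text{whenever }0\leq i<j\text{ and }i+j\geq m.
\end{equation}
The first claim is the case $(i,j)=(m-k,m+1-k)$.

Taking $j$ large shows that $b_i\geq0$. Fix $t\geq0$ and let $\{i,\dots,j\}$ be a maximal interval on which $b>t$. Then $i+j\leq m$, as otherwise~\eqref{eq:heavy} would give $b_{i-1}\geq b_j>t$. The sum of the monomials indexed by this interval is $x^{m-i-j}(xy)^i[j-i+1]$. Decomposing $b$ into level sets, we obtain $B=\sum_pU_px^p$. The formulas for $A$ and $Z=(B-A)/(x-y)$ follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $F$ be a nonzero homogeneous component of $K_D$, of degree $m$. For a crossing $c$, let $f^c_p$ be the component of degree $m-1+p$ of the state sum in which $c$ has length $p$ and all other lengths are $1$. Omitting the faces at the left corner and at the $y^p$-corner of $c$ puts $f^c_p$ in the form of Lemma~\ref{lem:twist}.

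The operator $\partial_x+\partial_y$ turns the weights of length $1$ into those of length $0$. Therefore $(\partial_x+\partial_y)F=\sum_cf_0^c$, and for $2k+2\leq m$ we get
\[(k+1)g_{k+1}(F)+(m+1-k)g_k(F)=\sum_cg_k(f^c_0)\leq\sum_cg_k(F).\]
This is analogous to McMullen's argument for $h$-vectors~\cite{McMullen}. It shows that $g_k(F)=0$ implies $g_{k+1}(F)=0$. So the integers $k\leq m/2$ with $g_k(F)>0$ form an interval that starts at $0$.

Let $E_+$ and $E_-$ be the sets of crossings with black and white tops. The state of a tree $T$ has degree $|T\cap E_+|+|E_-\setminus T|$, which is $2|T\cap E_+|$ plus a constant. By basis exchange, the values of $|T\cap E_+|$ form an interval. Hence the nonzero components of $K_D$ have degrees $d,d-2,\dots,d-2\rho$ for some $\rho$. By~\eqref{eq:kauffman}, the component of degree $d-2r$ contributes positively to $a_k-a_{k-1}$ on an interval that starts at $k=r$, and contributes zero for all other $k\leq d/2$. The union of these intervals is an interval. This proves~\eqref{eq:fox}.

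For~\eqref{eq:HM}, we compute the top component. The Seifert circles cut the sphere into \emph{domains}, which form a tree under adjacency. Each domain $\Omega$ consists of faces of one color, joined through tops and bottoms of crossings. This defines a connected digraph $\Gamma_\Omega$. It is Eulerian because tops and bottoms alternate around each face.

A state of maximal degree is an arbitrary choice of a spanning tree in each $\Gamma_\Omega$. In the two domains that contain the omitted faces, these trees are rooted at those faces. Any other domain $\Omega$ has a parent $\Omega'$ in the direction of the omitted faces. The crossings outside the tree chosen in $\Omega'$ form a spanning tree on the neighbors of $\Omega'$, and this determines the root in $\Omega$. Summing from the leaves inwards, we find that the top component is $\prod_\Omega K_{\Gamma_\Omega}$.

Write this product as $K_+K_-$ according to the color of $\Omega$, and put $d_\pm=\deg K_\pm$. By Proposition~\ref{prop:euler}, $K_\pm-[d_\pm+1]\in\U$. Now~\eqref{eq:CG} gives $i_0\geq\min(d_+,d_-)$. The signature formula for alternating diagrams~\cite{Traczyk} says that
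\[\pm\sigma=|V(G)|-1-|E_-|=d_+-d_-.\]
Since $d=d_++d_-$, this proves~\eqref{eq:HM}.
\end{proof}

\section{Tangles with four ends}\label{sect:four}

Fix lengths on a tangle with $2n$ ends. For a set $I$ of $n-1$ boundary faces, let $Z(I)$ be the total weight of all choices of corners that occupy each inner face and each face of $I$ once, and no other face. The state sum of a glued diagram is multilinear in the vectors $Z$ of its pieces.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
For a special diagram we may assume that the tops are black. Then $K_{D,\p}$ is either zero or equal to $K_\Gamma$, where $\Gamma$ is obtained from the Eulerian digraph $G$ by subdividing and contracting edges. So the first part follows from Proposition~\ref{prop:euler}.

For the second part, suppose first that the two tangles are balanced. Omit two adjacent boundary faces and let $b,w$ be the other two. Then
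\[K_{D,\p}=Z_1(b)Z_2(w)+Z_1(w)Z_2(b).\]
Each factor is the state sum of a closure, so $K_{D,\p}\in\U$.

Suppose now that they are unbalanced. Close the first tangle with a crossing of length $p$. Name the boundary faces $l,r,X,Y$ after the left, right, $x^p$- and $y^p$-corners of this crossing. By Lemma~\ref{lem:root}, the state sum of the closure is
\[x^pZ(r)+[p]Z(X)=x^pZ(l)+[p]Z(X)=y^pZ(r)+[p]Z(Y).\]
Hence $Z(l)=Z(r)$ and $Z(Y)=Z(X)+(x-y)Z(r)$. Apply the second part of Lemma~\ref{lem:twist} in each degree. It expresses the vector of the first tangle as a combination, with coefficients in $\U$, of vectors of single crossings of various lengths. Gluing a single crossing to the second tangle gives its closure, so $K_{D,\p}\in\U$.

For weak stability, first multiply the homogeneous components by powers of $xy$, so that $Z(r)$ and $Z(X)$ become homogeneous of consecutive degrees. The same proof then works modulo $xy-1$.
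\end{proof}

\section{Tangles with six ends}\label{sect:six}

\subsection{Positive expressions}
Put
\[z=\frac{x-y}2,\qquad c_p=\frac{x^p+y^p}{2[p]},\]
so that $c_p+z=x^p/[p]$ and $c_p-z=y^p/[p]$. All expressions below are affine in each $c_p$, where lengths with different names count as different variables. We call such an expression \emph{positive} if it lies in $\U$ after multiplication by $[p]$ for each of its lengths $p$. Identities are also understood after this multiplication, so they make sense for $p=0$. Sums of positive expressions are positive, and so are products of positive expressions in disjoint sets of lengths.

\begin{lemma}\label{lem:pos}
The following expressions are positive:
\begin{enumerate}
\item $c_p+c_q$, and $c_q-c_p$ for $p\geq q$;
\item $\Psi(r;p,q)=(c_p+c_q)c_r-c_pc_q-z^2$ for $r\leq p+q$;
\item $\Phi(p_1,\dots,p_n)=\sum_{i=1}^nc_{p_i}c_{p_{i+1}}+(4-n)z^2$ for $n\geq3$, with cyclic indices.
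\end{enumerate}
\end{lemma}
\begin{proof}
After clearing denominators, $c_p+c_q$, $c_q-c_p$, $\Psi(r;p,q)$ and $\Phi(p,q,r)$ become
\[[p+q],\qquad(xy)^q[p-q],\qquad(xy)^r[p+q-r],\qquad[p+q+r].\]
For $n\geq4$, rotate the indices so that $p_n$ is minimal. Then
\[\Phi(p_1,\dots,p_n)=\Phi(p_1,\dots,p_{n-1})+\Psi(p_n;p_{n-1},p_1).\qedhere\]
\end{proof}

\subsection{Coordinates}
Consider a balanced tangle with six ends. Let $a,b,c$ be its black boundary faces and let $a',b',c'$ be the opposite white ones. For distinct $v,w\in\{a,b,c\}$, put $Y_{vw}=Z(v,w')$.

Apply Lemma~\ref{lem:root} to the five closures. The closure that merges all white boundary faces shows that $\beta=Z(v,w)$ does not depend on $v,w$. Likewise, $\omega=Z(v',w')$ does not depend on $v,w$. The closure that merges $b$ with $c$ and $b'$ with $c'$ gives
\begin{equation}\label{eq:rel}
Z(a,a')=Y_{ab}+Y_{ac}=Y_{ba}+Y_{ca},
\end{equation}
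and similarly for $b$ and $c$. Thus we can write
\[Y_{vw}=s_{vw}+z\tau,\quad Y_{wv}=s_{vw}-z\tau\qquad\text{for }vw=ab,\,bc,\,ca.\]
These relations define a space $\V$ over $\Q(x,y)$ with coordinates $\beta$, $\omega$, $s_{ab}$, $s_{bc}$, $s_{ca}$, $\tau$. The state sums of the closures are $\beta$, $\omega$ and the sums of two of the $s$'s. Exchanging the roles of the two colors swaps $\beta$ with $\omega$ and negates $\tau$.

\begin{lemma}\label{lem:forest}
Suppose that a balanced tangle with six ends is glued from such tangles and from crossings with black tops. Then its coordinates are sums over rooted spanning forests on the black faces, with the following weights.
\begin{itemize}
\item A crossing is an edge. It has weight $x^p$ or $y^p$ according to its direction, and weight $[p]$ if it is absent.
\item A piece has weight $\omega$ if it joins none of its three faces, $Y_{vw}$ if it acts as an edge $v\to w$, and $\beta$ if it joins all three.
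\end{itemize}
The coordinate $\omega$ counts forests rooted at $a,b,c$, the coordinate $Y_{ab}$ counts forests rooted at $b,c$ in which $a$ is joined to $b$, and $\beta$ counts trees rooted at $a$.
\end{lemma}
\begin{proof}
Both sides are multilinear in the vectors of the pieces. So it suffices to check a set of vectors that spans $\V$. Take three edges $ab,bc,ca$ with weight $1$ at their white corners and arbitrary weights $Y_{vw}$ satisfying~\eqref{eq:rel} at their black corners. Here $\omega=1$ and $\beta$ is a nonzero quadratic form in $Y$, so these vectors span $\V$. For them the claim is the correspondence between states and rooted forests.
\end{proof}

\begin{definition}
A \emph{unit} is one of the five vectors that have $\beta$, $\omega$ or one $s_{vw}$ equal to $1$ and all other coordinates zero. For $p,q,r\geq0$ and $\e=\pm1$, let $R^\e(p,q,r)$ be the vector with $\beta=\omega=0$ and
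\[(s_{ab},s_{bc},s_{ca},\tau)=[p][q][r]\,(c_p,c_q,c_r,\e).\]
Let $\C\subset\V$ be the set of combinations of these vectors with coefficients in $\U$.
\end{definition}

The cone $\C$ is invariant under permuting $a,b,c$, exchanging the colors, and exchanging $x$ with $y$. The state sums of all five closures take values in $\U$ on $\C$. The triangle with a white inner face has $\omega=[p][q][r]$ and $\beta=[p+q+r]$, and its other coordinates are those of $R^{\pm1}(p,q,r)$. So it lies in $\C$.

\subsection{The three operations}

\begin{proposition}\label{prop:wrap}
Wraps preserve $\C$.
\end{proposition}
\begin{proof}
By symmetry we may assume that the wrap adds a directed cycle $a\to b\to c\to a$ with lengths $p,q,r$. Put $\Pi=[p][q][r]$. By Lemma~\ref{lem:forest}, the new vector is the sum of three terms: $\Pi$ times the old vector, $\omega R^{+1}(p,q,r)$, and the unit $\beta$ with coefficient
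\[[p+q+r]\,\omega+\Pi\left(s_{ab}(c_q+c_r)+s_{bc}(c_p+c_r)+s_{ca}(c_p+c_q)+2z^2\tau\right).\]
We need this coefficient to lie in $\U$ for each generator of $\C$. This is clear for units. For $R^{-1}(p',q',r')$, the expression in parentheses is $[p'][q'][r']$ times $\Phi(p,q',r,p',q,r')$. For $R^{+1}(p',q',r')$, the coefficient is symmetric in the two triples, so we may assume $p\geq p'$. The expression is then $[p'][q'][r']$ times
\[(c_{p'}-c_p)(c_q+c_r)+\Phi(p,q,r')+\Phi(p,q',r).\]
Both are positive by Lemma~\ref{lem:pos}.
\end{proof}

\begin{proposition}\label{prop:product}
Products preserve $\C$.
\end{proposition}
\begin{proof}
Let the factors have black faces $a,b,c$ and $a,c,d$, where $c$ becomes an inner face. We put primes on the coordinates of the second factor and hats on those of the product. Lemma~\ref{lem:forest} gives
\[\hat Y_{bd}=Y_{bc}Y'_{cd},\qquad \hat Y_{ba}=Y_{ba}(Y'_{ca}+Y'_{cd})+Y_{bc}Y'_{ca}+\beta\omega',\]
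and the same formulas with the factors exchanged. In coordinates,
\begin{align*}
\hat\omega&=(s_{bc}+s_{ca})\omega'+\omega(s'_{ac}+s'_{cd}),\\
\hat\beta&=(s_{ab}+s_{bc})\beta'+\beta(s'_{cd}+s'_{da}),\\
\hat\tau&=\tau s'_{cd}+s_{bc}\tau',\\
\hat s_{bd}&=s_{bc}s'_{cd}+z^2\tau\tau',\\
\hat s_{ab}&=s_{ab}s'_{cd}+(s_{ab}+s_{bc})s'_{ac}-z^2\tau\tau'+\beta\omega',\\
\hat s_{da}&=s_{ca}s'_{cd}+(s_{ca}+s_{bc})s'_{da}-z^2\tau\tau'+\omega\beta'.
\end{align*}
It suffices to multiply two generators. The coordinates $\hat\omega$ and $\hat\beta$ lie in $\U$, so we consider only the other four. If the second factor is the unit $s'_{cd}$, they equal those of the first factor. If it is another unit, then $\hat\tau=0$ and each $\hat s$ lies in $\U$. The case where the first factor is a unit is symmetric.

It remains to multiply two vectors $R^\e$ and $R^{\e'}$. Let the first have lengths $p,q,r$ at $bc,ab,ca$, and let the second have lengths $p',q',r'$ at $cd,ac,da$. Dropping the six factors $[p],\dots,[r']$, we get
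\[\hat\tau=\e c_{p'}+\e'c_p,\quad \hat s_{bd}=c_pc_{p'}+\e\e'z^2,\quad \hat s_{ab}=S(q,q'),\quad \hat s_{da}=S(r,r'),\]
where
\[S(q,q')=c_qc_{p'}+c_qc_{q'}+c_pc_{q'}-\e\e'z^2.\]

Suppose that $\e=\e'$. Then $\e\hat\tau=c_p+c_{p'}$ and $\hat s_{bd}=\e\hat\tau\,c_{p+p'}$. Moreover,
\begin{equation}\label{eq:same}
S(q,q')=\e\hat\tau\,c_{q'}+\Psi(q;p',q')=\e\hat\tau\,c_q+\Psi(q';p,q).
\end{equation}
Use the first form if $q\leq q'$ and the second otherwise, and treat $r,r'$ likewise. Up to units with coefficients in $\U$, the product is
\[[\min(q,q')]\,[\min(r,r')]\;R^\e\bigl(\max(q,q'),\,p+p',\,\max(r,r')\bigr).\]

Suppose that $\e=-\e'$. By symmetry assume $p\geq p'$. Then $\e\hat\tau=c_{p'}-c_p$ and
\begin{equation}\label{eq:opposite}
S(q,q')=\e\hat\tau\,c_q+\Phi(p,q,q').
\end{equation}
Also $[p][p']\hat s_{bd}=(xy)^{p'}(x^{p-p'}+y^{p-p'})/2$. Up to units with coefficients in $\U$, the product is $(xy)^{p'}[q'][r']\,R^\e(q,p-p',r)$.
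\end{proof}

\begin{proposition}\label{prop:long}
Long wraps preserve $\C$.
\end{proposition}
\begin{proof}
We may assume that the long wrap adds a directed cycle $a\to b\to c\to d\to a$ with lengths $n,m,k,l$, and that $a,b,d$ are the new black boundary faces. The new $\beta$ is that of a wrap with lengths $n,m,k+l$, so it lies in $\U$. The unit $\omega$ becomes a triangle with lengths $n,m+k,l$. The unit $\beta$ contributes $[n][m][k][l]$ to $\hat s_{ab}$ and affects no other coordinate except $\hat\beta$.

Now let $\beta=\omega=0$. After division by $[n][m][k][l]$, Lemma~\ref{lem:forest} gives
\begin{align*}
\hat\omega&=s_{bc}+s_{ca},\qquad \hat\tau=s_{bc}+\tau c_k,\qquad \hat s_{bd}=s_{bc}c_k+z^2\tau,\\
\hat s_{da}&=(s_{bc}+s_{ca})c_l+s_{ca}c_k-z^2\tau,\\
\hat s_{ab}&=(s_{bc}+s_{ca})c_n+s_{ab}(c_m+c_k)+s_{ca}c_m+z^2\tau.
\end{align*}
The coordinate $\hat\omega$ lies in $\U$, and we disregard it. The unit $s_{bc}$ gives $[m]R^{+1}(n,k,l)$. The units $s_{ab}$ and $s_{ca}$ give units with coefficients in $\U$.

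For $R^\e(p,q,r)$, the coordinates $\hat\tau,\hat s_{bd},\hat s_{da}$ have the same form as in the previous proof, with $(k,q,l,r)$ in place of $(p,p',q,q')$. So \eqref{eq:same} and~\eqref{eq:opposite} apply to $\hat s_{da}$, and we need a similar decomposition of
\[\hat s_{ab}=(c_q+c_r)c_n+(c_k+c_m)c_p+c_rc_m+\e z^2.\]
This expression is symmetric under exchanging $(n,q,r)$ with $(p,k,m)$. If $\e=1$, assume $n\geq p$ and write
\[\hat s_{ab}=(c_q+c_k)c_n+(c_p-c_n)(c_k+c_m)+\Phi(n,m,r).\]
If $\e=-1$, assume $k\geq q$ and write
\[\hat s_{ab}=(c_q-c_k)c_n+\Phi(k,n,r,m,p).\]
In each case the result is a combination over $\U$ of units and one vector $R^{\pm1}$. The lengths of this vector are $|k+\e q|$, one of $l,r$, and one of $n,p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
For any lengths, triangles lie in $\C$. By Propositions~\ref{prop:wrap}--\ref{prop:long}, so does every tangle obtained from them by the three operations. The state sums of its closures therefore lie in $\U$.
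\end{proof}

\begin{example}
The Borromean rings are a closure of a wrapped triangle, with $K_D=[3]^2+2[3]+1$. Thus $(a_0,\dots,a_4)=(1,4,6,4,1)$. The middle term comes from the two expressions $\Phi(1,1,1)$ in the proof of Proposition~\ref{prop:wrap}.
\end{example}

\section{Applications}\label{sect:applications}

\subsection{Braids with three rows}

\begin{theorem}\label{thm:braids}
Let $n\geq2$, and let $p_{ij}\geq0$ be integers such that every generator occurs in the braid
\[\prod_{j=1}^3\sigma_1^{p_{1j}}\sigma_2^{-p_{2j}}\sigma_3^{p_{3j}}\cdots\sigma_{n-1}^{(-1)^np_{n-1,j}}.\]
Then its closure has a stable diagram, and so satisfies \eqref{eq:fox} and~\eqref{eq:HM}.
\end{theorem}
\begin{proof}
Stability is preserved by twisting and smoothing, so we may take all $p_{ij}=1$. The three crossings $\sigma_1$ form a triangle. The three crossings of each later generator form a wrap of the tangle built so far. Hence the diagram is hexagonal.
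\end{proof}

The case $n=3$ is due to Alrefai and Chbili~\cite{AC}. When all $p_{ij}=1$ the closure is a weaving link, for which \eqref{eq:fox} is proved in~\cite{DRSS}.

\subsection{Small basic polyhedra}
Cutting a diagram along Conway circles leaves its \emph{basic polyhedra}~\cite{Conway}, which correspond to the $3$-connected components of the Tait graph. Arborescent diagrams have none. Every $3$-connected minor of a graph is a minor of one of its $3$-connected components. The next theorem therefore allows any number of basic polyhedra with at most ten crossings each, with arbitrary arborescent tangles inserted and with any orientation.

\begin{theorem}\label{thm:polyhedra}
Suppose that every simple $3$-connected minor of the Tait graph of $D$ has at most ten edges. Then $D$ is weakly stable, so $a_0,\dots,a_d$ is unimodal. If $K_4$ is the only such minor, then $D$ is stable.
\end{theorem}
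\begin{proof}
We use induction on the number of edges of $G$. If $D$ is a connected sum, its state sum is the product of those of the summands. Otherwise, if $G$ has at most three edges, then $D$ is special. If $G$ has more edges but is not simple and $3$-connected, then $D$ is a Conway sum of two tangles with at least two crossings each. The Tait graphs of their closures are proper minors of $G$, so Theorem~\ref{thm:four} applies.

There are six $3$-connected planar graphs with at most ten edges: the wheels $K_4,W_4,W_5$, the prism, its dual, and the prism with one added edge.

For $K_4$ we get the Borromean rings, drawn as three great circles. All their orientations are related by reflections and total reversal. For the prism and its dual we get the closure of $(\sigma_1\sigma_2^{-1}\sigma_3)^3$, which is a knot. These diagrams are stable by Theorem~\ref{thm:braids}.

For $W_4$ and $W_5$ we get the closures of $(\sigma_1\sigma_2^{-1})^4$ and $(\sigma_1\sigma_2^{-1})^5$, which are again knots. Any choice of lengths gives a closed alternating $3$-braid or a split diagram. Every non-split closed alternating $3$-braid satisfies~\eqref{eq:fox} by the main theorem of~\cite{St}. So these two diagrams are weakly stable.

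Finally, let $G$ consist of the triangles $123$ and $456$ and the edges $14$, $25$, $36$, $15$. For any orientation, $E_+$ has even degrees and $E_-$ is a cut. Solving these conditions modulo $2$, we find that the cut is either $123\,|\,456$ or $1356\,|\,24$. In both cases $D$ is a closed $4$-braid whose generators occur $3$, $4$ and $3$ times. The four faces between consecutive crossings $\sigma_2^{-1}$ can be labeled cyclically $a,b,c,d$ so that the crossings $\sigma_1$ touch $a,b,c$ and the crossings $\sigma_3$ touch $a,b,d$. Thus $D$ is obtained from a triangle by a long wrap, a wrap and a closure. It is stable by Theorem~\ref{thm:six}.
\end{proof}

When $W_4$ or $W_5$ arises in this induction, the argument gives unimodality but not the strict inequalities in~\eqref{eq:fox}.

\section{Conjectures}\label{sect:conj}

Not every alternating diagram is stable. The closure of $(\sigma_1\sigma_2^{-1})^4$ is a Murasugi sum of length four. The eight spanning trees of $W_4$ with one rim edge give the homogeneous component $3x^2+2xy+3y^2$ of its state sum, which is not in $\U$. We expect that no such example exists in smaller length.

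\begin{conjecture}
An alternating diagram is stable if it is obtained from special diagrams by Murasugi sums of length at most three.
\end{conjecture}

By Theorem~\ref{thm:stable}, this would give \eqref{eq:fox} and~\eqref{eq:HM} for all such diagrams.

\end{document}
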